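\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remarks}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\def\PP{\mathcal{P}^+}
\def\Sph{\mathcal{S}^{n-1}}
\def\ulim{\operatorname{lim\,sup}^{*}}
\def\llim{\operatorname{lim\,inf}_{*}}

\begin{document}
\title{A short proof of homogenization for nonlinear PDEs with oscillatory
Neumann data in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Choi and Kim on fully nonlinear elliptic
equations in which both the operator and the Neumann data oscillate
periodically. The theorem says that, if the homogenized operator is invariant
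under rotations and reflections, then the homogenized Neumann data depends
continuously on the normal direction, and solutions converge in every $C^2$
domain without flat boundary parts. We derive both statements from one blow-up
at a contact point (Proposition~\ref{blowup}). Boundary points with a rational
normal are then removed by an explicit barrier (Lemma~\ref{removal}). The proof
needs no equidistribution theorem, no rate of convergence and no multi-scale
barrier.
\end{abstract}

\section{Introduction}

Fix $n\geq2$ and a bounded $C^2$ domain $\Omega\subset\R^n$, and assume that
the closed unit ball $K$ lies in $\Omega$. Write $\nu=\nu_x$ for the outward
unit normal. Given a continuous, $\Z^n$-periodic function $g:\R^n\to[1,2]$, we
study the limit as $\e\to0$ of
$$
\left\{\begin{array}{ll}
F(D^2u^\e,\frac{x}{\e})=0 &\hbox{ in } \Omega\setminus K,\\[4pt]
u^\e=1 &\hbox{ on } K,\\[4pt]
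\partial_\nu u^\e=g(\frac{x}{\e}) &\hbox{ on } \partial\Omega.
\end{array}\right.\leqno(P_\e)
$$
The operator $F$ is periodic and uniformly elliptic. Its properties
(F1)--(F4) are listed in Section 2, where we also recall the homogenized
operator $\bar F$.

A direction $\nu$ in the unit sphere $\Sph$ is \emph{rational} if
$\nu\in\R\Z^n$, and \emph{irrational} otherwise. The cell problem for
$\nu\in\Sph$ and $\tau\in\R$ asks for the bounded solution of
$$
\left\{\begin{array}{ll}
F(D^2u^\e,\frac{x}{\e})=0 &\hbox{ in } \{\tau-1<x\cdot\nu<\tau\},\\[4pt]
u^\e=1 &\hbox{ on } \{x\cdot\nu=\tau-1\},\\[4pt]
\partial_\nu u^\e=g(\frac{x}{\e}) &\hbox{ on } \{x\cdot\nu=\tau\}.
\end{array}\right.\leqno(P_{\e,\nu,\tau})
$$
Our aim is a simple proof of the following result of Choi and Kim
\cite[Theorem 1.1]{CK}.

\begin{theorem}\label{main}
Let $F$ satisfy {\rm(F1)--(F4)}.
\begin{itemize}
\item[(a)] For every irrational $\nu$ there is a unique number $\mu(\nu)$ such
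that, for every $\tau$, the solution of $(P_{\e,\nu,\tau})$ converges uniformly
to $1+\mu(\nu)(x\cdot\nu-\tau+1)$.
\item[(b)] Assume that $\bar F(M)$ is a function of the eigenvalues of $M$.
Then $\mu$ has a continuous extension $\bar\mu:\Sph\to[1,2]$. If
$\partial\Omega$ has no flat part, then the solutions of $(P_\e)$ converge
uniformly in $\overline\Omega$ to the unique solution of
$$
\left\{\begin{array}{ll}
\bar F(D^2u)=0 &\hbox{ in } \Omega\setminus K,\\[4pt]
u=1 &\hbox{ on } K,\\[4pt]
\partial_\nu u=\bar\mu(\nu) &\hbox{ on } \partial\Omega.
\end{array}\right.\leqno(\bar P)
$$
\end{itemize}
\end{theorem}

\begin{remark}\label{flat}
1. ``No flat part'' has the meaning given to it in \cite[Section 5]{CK}. Around
each $x_0\in\partial\Omega$ one requires $|\nu_x-\nu_{x_0}|\geq\sigma$ for
$r(\sigma)<|x-x_0|<r_0$, where it is understood that $r(\sigma)\to0$ as
$\sigma\to0$ with $r_0$ fixed. The level sets of $x\mapsto\nu_x$ are then
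compact and discrete, hence finite. In particular
\begin{equation}\label{countable}
Z:=\{x\in\partial\Omega:\ \nu_x\hbox{ is rational}\}\quad\hbox{is countable.}
\end{equation}
We use only \eqref{countable}. We also do not need the H\"older continuity of
$g$ assumed in \cite{CK}.

2. It would not be enough to forbid open pieces of hyperplanes. Take $n=2$,
$F=-\Delta$ and a nonconstant $g=g(y_2)$. Let $\partial\Omega$ contain no
segment, and let its tangent be horizontal only on $A\times\{2\}$ and at
countably many other points, where $A$ is a Cantor set of positive length. The
flux $\int_{\partial\Omega}g(x/\e)=|A|\,g(2/\e)+{\rm const}+o(1)$ has no limit.
It equals the flux through a circle around $K$, so $u^\e$ does not converge.
\end{remark}

\medskip
\noindent$\circ$ {\it Discussion of earlier results}
\medskip

For divergence form equations with co-normal data, the problem goes back to
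Bensoussan, Lions and Papanicolaou \cite{BLP}. Barles, Da Lio, Lions and
Souganidis \cite{BDLS} treated nonlinear equations in half-spaces aligned with
the lattice. Choi, Kim and Lee \cite{CKL} considered arbitrary directions when
$F$ does not oscillate. Guillen and Schwab \cite{GS} gave an
integro-differential approach to (a), for operators that do not oscillate and
for linear ones.

To our knowledge, \cite{CK} contains the only proof of the whole theorem. It
obtains the continuity of $\mu$ by approximating $g$ piecewise and gluing
barriers across three layers. This gives a convergence estimate for directions
near a reference direction. The estimate is carried over to $\Omega$ by a
quantitative flattening of the boundary, and by a perturbation of the test
function that uses $L^p$-viscosity solutions. The sequel \cite{CK2} follows the
same outline in strips, with oblique conditions and with rates.

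For Dirichlet data, Feldman \cite{Fe} showed that a small set of rational
boundary points can be ignored (see also \cite{LY}). Feldman and Kim \cite{FK}
described the limits of the homogenized data at a rational direction by a second
cell problem. They left the Neumann versions of these results for future work.

\medskip
\noindent$\circ$ {\it Main ingredients}
\medskip

We assign a slope $\mu(\nu,t)$ to every half-space $\{y\cdot\nu<t\}$, rational
or not. Suppose that a test function touches a limit of solutions at a boundary
point with normal $\nu$. We magnify by $1/\e$ around the nearby contact points.
In the limit the test function is affine and the domain is exactly a half-space
with normal $\nu$, so one comparison bounds the normal derivative by
$\mu(\nu,t)$. Since only the limiting normal appears, \emph{no estimate has to
be uniform in the direction}. This is the main simplification.

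Applied to half-spaces with normals $\nu_j\to\nu$, and with
$\e=|\nu_j-\nu|$, the blow-up gives the continuity of $\mu$. Applied to
$\Omega$, it gives the boundary condition of $(\bar P)$ outside $Z$. The set
$Z$ is dealt with after the limit, when the oscillation has disappeared.

Several ideas are borrowed. The strip problem, the use of almost tangential
lattice translations and the role of the invariance of $\bar F$ come from
\cite{CKL,CK}. Problem \eqref{second} is the Neumann form of the second cell
problem of \cite{FK}. The blow-up is a relative of the perturbed test function
method \cite{E}; for related boundary arguments see \cite{BDLS,BM,CK2}.
Lemma~\ref{affine} uses the compactness method of Avellaneda and Lin \cite{AL}
and Caffarelli \cite{C}. Discarding rational points in the limit problem is the
strategy of \cite{Fe}, and removing a singular point by ruling out a conical
tip is an idea found, for interior points, in \cite{CLN}. Our contribution is
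the reduction to Proposition~\ref{blowup}, together with the short proofs of
Lemmas~\ref{affine} and \ref{removal}.

We use no result of \cite{CK,CK2,CKL,Fe,FK}. The proof is qualitative, and does
not recover the error estimates which accompany Theorem~\ref{main} in
\cite{CK,CK2}.

\medskip
\noindent$\circ$ {\it Outline}
\medskip

Section 2 states the three standard theorems on which we rely. Section 3
constructs $\mu(\nu,t)$ and proves (a). Section 4 contains the blow-up and the
continuous extension of $\mu$. Section 5 completes the proof of (b).

\section{Preliminaries}

\subsection{Viscosity solutions, comparison and regularity}

Our assumptions on $F$ are those of \cite{CK}. For symmetric matrices $M,N$ and
$y,y'\in\R^n$, and with fixed constants $C$ and $0<\lambda<\Lambda$:
\begin{itemize}
\item[(F1)] $F(sM,y)=sF(M,y)$ for $s>0$;
\item[(F2)] $|F(M,y)-F(M,y')|\leq C(1+\|M\|)|y-y'|$;
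\item[(F3)] $\lambda\,{\rm tr}N\leq F(M,y)-F(M+N,y)\leq\Lambda\,{\rm tr}N$ for
$N\geq0$;
\item[(F4)] $F(M,y+k)=F(M,y)$ for $k\in\Z^n$.
\end{itemize}
The Pucci operator $\PP(M)=\Lambda\,{\rm tr}M^+-\lambda\,{\rm tr}M^-$ is
subadditive, and $F(M+N,y)\geq F(M,y)-\PP(N)$ for all $M,N$.

\begin{definition}
Let $\Sigma$ be a $C^2$ domain and $\Gamma_N$ a relatively open part of its
boundary. Let $u:\overline\Sigma\to[-\infty,\infty)$ be upper semicontinuous. A
function $\phi\in C^2$ \emph{touches $u$ from above} at $x$ if $u-\phi$ has a
finite local maximum at $x$ relative to $\overline\Sigma$. We call $u$ a
\emph{subsolution} of
\begin{equation}\label{bvp}
F(D^2u,x)=0\ \hbox{ in }\Sigma,\qquad \partial_\nu u=f\ \hbox{ on }\Gamma_N
\end{equation}
if every such $\phi$ satisfies $F(D^2\phi(x),x)\leq0$ when $x\in\Sigma$, and
$\partial_\nu\phi(x)\leq f(x)$ when $x\in\Gamma_N$. The latter property is
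written ``$\partial_\nu u\leq f$ at $x$''. \emph{Supersolutions} are defined
symmetrically, and a \emph{solution} is both.
\end{definition}

By Lemma~\ref{contact}(a) below, this agrees with the relaxed boundary
condition of \cite{CIL}. Every subsolution satisfies $\PP(D^2u)\geq0$ in the
viscosity sense. Each of our statements about subsolutions has a mirror image
for supersolutions, with the same proof.

\begin{theorem}[Comparison; \cite{IL}, {\cite[Section 7]{CIL}}]\label{comp}
Let $\Sigma=\Omega\setminus K$ and $\Gamma_N=\partial\Omega$, or let $\Sigma$
be a strip and let $\Gamma_N$ be one of its faces or empty. Let $f$ be bounded
and continuous. If $u$ is a subsolution of \eqref{bvp} bounded above, $v$ is a
supersolution bounded below, and $u\leq v$ on
$\partial\Sigma\setminus\Gamma_N$, then $u\leq v$ in $\overline\Sigma$.
\end{theorem}

The references concern bounded domains. A strip $\{-R<x_n<0\}$ with
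$\Gamma_N\subset\{x_n=0\}$ reduces to that case: add
$\delta\big(|x'|^2+\frac{n\Lambda}{\lambda}(R^2-x_n^2)\big)$ to $v$ and let
$\delta\to0$. In a strip, Perron's method with affine barriers then gives a
unique bounded solution vanishing on $\partial\Sigma\setminus\Gamma_N$.

Given $\nu$, put $B_r^-(z)=\{y:|y-z|<r,\ (y-z)\cdot\nu\leq0\}$ and
$B_r^-=B_r^-(0)$.

\begin{theorem}[Regularity; \cite{MS}, {\cite[Theorems 1.1, 1.2]{LZ}}]
\label{reg}
There are $\alpha\in(0,1)$ and $C_0$, depending only on $n,\lambda,\Lambda$,
with the following properties. Let $u$ solve $F(D^2u,x)=0$ in $B_1^-$ and
$\partial_\nu u=f$ on the flat side, with $f$ continuous.
\begin{itemize}
\item[(a)] $\|u\|_{C^\alpha(B^-_{1/2})}\leq C_0(\sup|u|+\sup|f|)$. The same
holds in $B_r^-$ for any $r<1$, with a constant depending also on $r$.
\item[(b)] If $F$ does not depend on $x$ and $f=0$, there is an affine $\ell$
with $\partial_\nu\ell=0$ and
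$|u(x)-\ell(x)|\leq C_0|x|^{1+\alpha}\sup|u|$ in $B^-_{1/2}$.
\end{itemize}
\end{theorem}

\subsection{Limits and homogenization of the operator}

For $C^2$ domains we write $D_j\to D$ if the signed distance functions,
positive inside, converge locally uniformly, and in $C^2$ near each point of
$\partial D$. For functions $u_j$ on $\overline{D_j}$, the upper half-relaxed
limit is
$$
\ulim u_j(x)=\sup\big\{\limsup_j u_j(x_j):\ x_j\in\overline{D_j},\ x_j\to x\big\},
$$
and $\llim u_j=-\ulim(-u_j)$. We recall two elementary facts from
\cite[Section 6]{CIL}. A strict local maximum point of $\ulim u_j-\psi$ is,
along a subsequence, a limit of local maximum points of $u_j-\psi$.
Consequently upper limits of subsolutions are subsolutions in the interior,
provided the operators converge locally uniformly. For oscillating operators we
have the following substitute.

\begin{theorem}[Interior homogenization; \cite{E}]\label{evans}
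There is an operator $\bar F(M)$ satisfying {\rm(F1)} and {\rm(F3)} with the
following property. If $\e_j\to0$ and $u_j$ are uniformly bounded solutions of
$F(D^2u_j,z_j+x/\e_j)=0$ in an open set, then $\ulim u_j$ is a subsolution and
$\llim u_j$ is a supersolution of $\bar F(D^2u)=0$ there.
\end{theorem}

The shifts $z_j$ play no role: by (F4) they may be taken bounded, and then they
amount to translations by $\e_jz_j\to0$.

The next lemma is a standard way of keeping contact points on the boundary
(compare \cite[Section 2]{LZ}).

\begin{lemma}\label{contact}
Let $\phi$ touch $u$ from above at $x_0\in\partial D$, and let $\delta>0$.
\begin{itemize}
\item[(a)] There is a $C^2$ function $\psi$ with
$\partial_\nu\psi(x_0)=\partial_\nu\phi(x_0)-\delta$ such that, for every small
closed ball $B$ centered at $x_0$, we have $\PP(D^2\psi)<0$ in $B$, and $x_0$
is the only maximum point of $u-\psi$ in $B\cap\overline D$.
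\item[(b)] Suppose that near $x_0$ we have $u=\ulim u_j$ and
$\PP(D^2u_j)\geq0$ in $D_j$, where $D_j\to D$. Then, along a subsequence,
$u_j-\psi$ attains its maximum over $B\cap\overline{D_j}$ at points
$x_j\in\partial D_j$ with $x_j\to x_0$. In particular, if
$\partial_\nu u_j\leq f_j$ and $f_j$ converges locally uniformly to a
continuous $f$, then $\partial_\nu u\leq f$ at $x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d$ be the signed distance to $\partial D$ and
$\psi=\phi+|x-x_0|^2+\delta d-Nd^2$. The last term has Hessian
$-2N\nu\otimes\nu$ at $x_0$, so $\PP(D^2\psi(x_0))<0$ for large $N$. Since
$\delta d\geq Nd^2$ in $\overline D$ near $x_0$, (a) follows. In (b) the
maximum points converge to $x_0$ along a subsequence. They are not in $D_j$,
because $\PP(D^2\psi)<0$. For the last claim, pass to the limit in
$\partial_\nu\psi(x_j)\leq f_j(x_j)$ and let $\delta\to0$.
\end{proof}

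\section{Homogenization in half-spaces}

In this section $\nu\in\Sph$ is fixed and may be rational. We work at the scale
of the period. Put $\Gamma_t=\{y\cdot\nu=t\}$, and for $R>0$ let
$v=v^\nu_{t,R}$ be the bounded solution of
$$
F(D^2v,y)=0\ \hbox{ in }\{t-R<y\cdot\nu<t\},\qquad
\partial_\nu v=g\ \hbox{ on }\Gamma_t,\qquad v=0\ \hbox{ on }\Gamma_{t-R}.
$$
Its extreme slopes are
$$
m_R(t)=R^{-1}\inf_{\Gamma_t}v,\qquad M_R(t)=R^{-1}\sup_{\Gamma_t}v.
$$
Let $h=y\cdot\nu-t+R$ be the height above $\Gamma_{t-R}$. Theorem~\ref{comp},
with $\Gamma_N=\Gamma_t$ and with $\Gamma_N=\emptyset$, gives
\begin{equation}\label{sandwich}
h\leq m_R(t)\,h\leq v\leq M_R(t)\,h\leq2h.
\end{equation}
By uniqueness and periodicity,
\begin{equation}\label{translate}
v_{t+k\cdot\nu,R}(y+k)=v_{t,R}(y)\quad\hbox{ for }k\in\Z^n.
\end{equation}

\begin{theorem}\label{planar}
There is a continuous function $\mu(\nu,\cdot):\R\to[1,2]$ such that
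\begin{itemize}
\item[(i)] $m_R(t)\leq\mu(\nu,t)\leq M_R(t)$ for all $t$ and $R$;
\item[(ii)] $M_R(t)-m_R(t)\to0$ as $R\to\infty$, uniformly in $t$;
\item[(iii)] $\mu(\nu,t+k\cdot\nu)=\mu(\nu,t)$ for $k\in\Z^n$. If $\nu$ is
irrational, then $\mu(\nu,\cdot)$ is a constant $\mu(\nu)$.
\end{itemize}
\end{theorem}

The solution of $(P_{\e,\nu,\tau})$ is $1+\e v_{\tau/\e,1/\e}(x/\e)$. Hence
Theorem~\ref{main}(a) follows from Theorem~\ref{planar} and \eqref{sandwich}.

The proof rests on the fact that moving the boundary slightly changes $v/R$
only slightly. For this we need to control $v$ near $\Gamma_t$ uniformly in
$R$. A local $C^{1,\alpha}$ estimate does not suffice, since $v$ has size $R$.
Below, a \emph{modulus} is a nondecreasing function that tends to $0$ at $0$,
and $\omega_g\leq1$ is the modulus of continuity of $g$.

\begin{lemma}\label{affine}
There is a modulus $\omega$ with the following property. For all $R\geq1$,
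$t\in\R$, $z\in\Gamma_t$ and $0<r\leq1$, there is an affine $\ell$ such that
$$
\partial_\nu\ell=g(z),\qquad |v_{t,R}-\ell|\leq r\,\omega(r)\ \hbox{ in }B_r^-(z).
$$
\end{lemma}

\begin{proof}
For $0<r\leq R$ define
$$
E(r)=\frac1r\min\Big\{\sup_{B_r^-(z)}|v_{t,R}-\ell|:\ \ell\hbox{ affine},\
\partial_\nu\ell=g(z)\Big\}.
$$
Taking $\ell=g(z)h$ shows that $E(R)\leq1$. Also $E(r')\leq(r/r')E(r)$ for
$r'\leq r$. Fix $\theta\in(0,\frac12)$ with $C_0\theta^\alpha\leq\frac14$.

\medskip
1. We claim that there is $N\geq1$, independent of $R,t,z$, such that
\begin{equation}\label{decay}
E(\theta r)\leq\tfrac12E(r)+N\omega_g(r)\quad\hbox{ if }r\leq R\hbox{ and }
r\notin[1/N,N].
\end{equation}
Otherwise \eqref{decay} fails for each $N=j$, for some solution $v_j$, point
$z_j$ and radius $r_j$. Let $E_j$ be the corresponding function, and let
$\ell_j$ attain the minimum in $E_j(r_j)$. We have
$E_j(r_j)\geq\theta E_j(\theta r_j)>\theta j\,\omega_g(r_j)$. Therefore
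$$
u_j(x)=\frac{(v_j-\ell_j)(z_j+r_jx)}{r_jE_j(r_j)}
$$
satisfies $|u_j|\leq1$ and $F(D^2u_j,z_j+r_jx)=0$ in $B_1^-$, with Neumann data
bounded by $1/(\theta j)$.

Along a subsequence, $z_j\to z$ modulo $\Z^n$, the radii $r_j$ tend to $0$ or
to $\infty$, and $u_j\to u$ locally uniformly by Theorem~\ref{reg}(a). If
$r_j\to0$, then $F(D^2u,z)=0$. If $r_j\to\infty$, then $\bar F(D^2u)=0$ by
Theorem~\ref{evans}. In both cases the operator does not depend on $x$, and
$\partial_\nu u=0$ by Lemma~\ref{contact}(b). Theorem~\ref{reg}(b) provides an
affine $\ell$ with $\partial_\nu\ell=0$ and $|u-\ell|\leq\theta/4$ in
$B_\theta^-$. For large $j$ we get $|u_j-\ell|\leq\theta/2$ there. This gives
$E_j(\theta r_j)\leq\frac12E_j(r_j)$, a contradiction.

\medskip
2. Follow the quantity $\max\{E(r),2N\}$ along $r=R,\theta R,\theta^2R,\dots$.
By \eqref{decay} it can increase only at the steps with $r\in[1/N,N]$, and then
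by a factor of at most $1/\theta$. The number of such steps is bounded in terms
of $N$ and $\theta$. Hence $E$ is bounded on $(0,R]$, independently of $R,t,z$.

For $r\leq1$, let $E^*(r)$ be the supremum of $E(r)$ over $R\geq1$, $t$ and
$z$. Then $L=\limsup_{r\to0}E^*(r)$ is finite, and \eqref{decay} gives
$L\leq L/2$. So $L=0$, and we take $\omega(r)=\sup_{(0,r]}E^*$.
\end{proof}

\begin{lemma}\label{shift}
There is a modulus $\omega_1$ such that, for $R\geq1$, $t\in\R$ and
$0\leq s\leq\frac12$,
$$
|v_{t+s,R}-v_{t,R}|\leq R\,\omega_1(s)\quad\hbox{ in }\{t+s-R\leq y\cdot\nu\leq t\}.
$$
\end{lemma}

\begin{proof}
Let $s>0$, $w=v_{t+s,R}-v_{t,R}$ and $A=\sup_{\Gamma_t}|w|$. By
\eqref{sandwich}, $|w|\leq2s$ on $\Gamma_{t+s-R}$. Adding an affine function
preserves the equation. So Theorem~\ref{comp} with $\Gamma_N=\emptyset$ bounds
$|w|$ by the affine function equal to $2s$ on $\Gamma_{t+s-R}$ and to $A$ on
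$\Gamma_t$. In particular $|w|\leq\max\{A,2s\}$, and
$$
|w|\leq A-\frac{s(A-2s)}{R-s}\quad\hbox{ on }\Gamma_{t-s}.
$$
For $y\in\Gamma_t$, apply Lemma~\ref{affine} with $r=2s$ to $v_{t,R}$ at $y$
and to $v_{t+s,R}$ at $y+s\nu$. This gives
$$
|w(y)-w(y-s\nu)|\leq s\big(8\omega(2s)+\omega_g(s)\big).
$$
Combining the two bounds and taking the supremum over $y$, we find
$A-2s\leq(R-s)(8\omega(2s)+\omega_g(s))$. Thus we may take
$\omega_1(s)=2s+8\omega(2s)+\omega_g(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
1. \emph{The intervals $[m_R,M_R]$ are nested.} Let $R'<R$. By
\eqref{sandwich}, $v_{t,R}\leq(R-R')M_R$ on $\Gamma_{t-R'}$. By comparison,
$v_{t,R}\leq(R-R')M_R+v_{t,R'}$ in the thinner strip. Taking the supremum over
$\Gamma_t$ gives $M_R\leq M_{R'}$. In the same way $m_R\geq m_{R'}$.

\medskip
2. \emph{Their length tends to zero.} Fix $s\in(0,\frac12]$. The image of
$\Gamma_0$ in the torus $\R^n/\Z^n$ is totally bounded. Hence there are
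$x_1,\dots,x_m\in\Gamma_0$ such that each $x\in\Gamma_0$ lies within distance
$s$ of some $x_i+k$ with $k\in\Z^n$. This $k$ satisfies
$$
|k\cdot\nu|\leq s,\qquad |x-k|\leq L_s:=s+\max_i|x_i|.
$$
Given $y,y'\in\Gamma_t$, choose such a $k$ for $x=y'-y$. We may assume
$k\cdot\nu\leq0$, since otherwise we exchange $y$ with $y'$ and $k$ with $-k$.
By \eqref{translate} and Lemma~\ref{shift},
$$
|v_{t,R}(y+k)-v_{t,R}(y)|=|v_{t-k\cdot\nu,R}(y)-v_{t,R}(y)|\leq R\,\omega_1(s).
$$
For large $R$, Theorem~\ref{reg}(a) applied to $R^{-1}v_{t,R}(y'+Rx)$ gives
$$
|v_{t,R}(y')-v_{t,R}(y+k)|\leq4C_0R\,(L_s/R)^\alpha.
$$
Therefore $M_R-m_R\leq\omega_1(s)+4C_0(L_s/R)^\alpha$. Letting $R\to\infty$ and
then $s\to0$ proves (ii). We define $\mu(\nu,t)$ as the common point of the
nested intervals, so that (i) holds.

\medskip
3. Divide the inequality of Lemma~\ref{shift} by $R$, evaluate it on
$\Gamma_t$, and let $R\to\infty$. By \eqref{sandwich} we obtain
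$|\mu(\nu,t+s)-\mu(\nu,t)|\leq\omega_1(s)$, so $\mu(\nu,\cdot)$ is continuous.
The periodicity in (iii) follows from \eqref{translate}. If $\nu$ is
irrational, the group $\{k\cdot\nu:k\in\Z^n\}$ is not cyclic. It is then dense
in $\R$, and $\mu(\nu,\cdot)$ is constant.
\end{proof}

\section{Continuity of the homogenized slope}

From now on $\bar F(M)$ is a function of the eigenvalues of $M$. Equivalently,
\begin{equation}\label{invariant}
\bar F(O^TMO)=\bar F(M)\quad\hbox{ for every orthogonal matrix }O.
\end{equation}

\begin{theorem}\label{continuity}
The function $\mu$, defined on the irrational directions, extends to a
continuous function $\bar\mu:\Sph\to[1,2]$.
\end{theorem}

\subsection{Blow-up at a contact point}

The following proposition is used both here and in Section 5. It does not
require \eqref{invariant}.

\begin{proposition}\label{blowup}
Let $\e_j\to0$ and $D_j\to D$, and let $\nu$ be the outward normal of $D$ at
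$x_0\in\partial D$. In a fixed neighborhood of $x_0$, let $u_j$ be uniformly
bounded solutions of $F(D^2u_j,x/\e_j)=0$ in $D_j$, with Neumann data
$g(x/\e_j)$ on $\partial D_j$. If $\phi$ touches $\ulim u_j$ from above at
$x_0$, then
$$
\partial_\nu\phi(x_0)\leq
\limsup_{j\to\infty,\ \partial D_j\ni x\to x_0}\ \mu\Big(\nu,\frac{x\cdot\nu}{\e_j}\Big).
$$
\end{proposition}

\begin{proof}
Fix $\delta>0$, and take $\psi$ and $x_j\in\partial D_j$ from
Lemma~\ref{contact}. Write $D\psi(x_0)=a\nu+q$ with $q\perp\nu$, so that
$a=\partial_\nu\phi(x_0)-\delta$. Write also $x_j/\e_j=k_j+z_j$ with
$k_j\in\Z^n$ and $z_j\in[0,1)^n$. Along a subsequence $z_j\to z$, and we put
$t=z\cdot\nu$. The functions
$$
w_j(y)=\frac{u_j(x_j+\e_j(y-z_j))-u_j(x_j)}{\e_j}
$$
solve $F(D^2w_j,y)=0$ with Neumann data $g(y)$. Their domains converge to
$\{y\cdot\nu<t\}$. Indeed, if $d_j$ is the signed distance to $\partial D_j$,
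then $\e_j^{-1}d_j(x_j+\e_j(y-z_j))\to(z-y)\cdot\nu$ locally in $C^2$. Since
$x_j$ maximizes $u_j-\psi$ in a fixed ball, on bounded sets we have
$$
w_j(z_j)=0,\qquad w_j(y)\leq D\psi(x_j)\cdot(y-z_j)+C\e_j|y-z_j|^2.
$$
By interior stability and Lemma~\ref{contact}(b), the function
$w=\ulim w_j-q\cdot(y-z)$ is a subsolution of $F(D^2w,y)=0$ in
$\{y\cdot\nu<t\}$ and $\partial_\nu w=g$ on $\Gamma_t$. It satisfies
$$
w(z)=0,\qquad w(y)\leq a\,(y\cdot\nu-t).
$$
Thus $w+aR$ is bounded above in $\{t-R\leq y\cdot\nu\leq t\}$ and is
nonpositive on $\Gamma_{t-R}$. By comparison, $w+aR\leq v^\nu_{t,R}$.
Evaluating at $z$ gives $a\leq M_R(t)$. Now let $R\to\infty$. By
Theorem~\ref{planar},
$$
\partial_\nu\phi(x_0)-\delta\leq\mu(\nu,t)=\lim_j\mu(\nu,z_j\cdot\nu)
=\lim_j\mu(\nu,x_j\cdot\nu/\e_j).
$$
Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{continuity}}

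Fix $\nu\in\Sph$.

\medskip
1. \emph{The second cell problem.} For $R>2$ and a unit vector $\eta\perp\nu$,
let $V_\eta$ be the bounded solution of
\begin{equation}\label{second}
\left\{\begin{array}{ll}
\bar F(D^2V_\eta)=0 &\hbox{ in }\{-R<x\cdot\nu<0\},\\[4pt]
\partial_\nu V_\eta=\mu(\nu,x\cdot\eta) &\hbox{ on }\Gamma_0,\\[4pt]
V_\eta=0 &\hbox{ on }\Gamma_{-R}.
\end{array}\right.
\end{equation}
Put $\bar m_R=R^{-1}\inf_{\Gamma_0}V_\eta$ and
$\bar M_R=R^{-1}\sup_{\Gamma_0}V_\eta$. Any two choices of $\eta$ are related
by an orthogonal map that fixes $\nu$. So by \eqref{invariant} and uniqueness,
$\bar m_R$ and $\bar M_R$ do not depend on $\eta$. This is our only use of
\eqref{invariant}.

By Theorem~\ref{planar}(iii), $\mu(\nu,\cdot)$ has the period
$T=\max_i|e_i\cdot\nu|\in(0,1]$. Hence $V_\eta$ is invariant under every
translation $\xi\perp\nu$ with $\xi\cdot\eta\in T\Z$, and each of its values on
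$\Gamma_0$ is taken within distance $1$ of the origin. Since
$0\leq V_\eta\leq2R$, Theorem~\ref{reg}(a) applied to $R^{-1}V_\eta(Rx)$ gives
\begin{equation}\label{gap}
\bar M_R-\bar m_R\leq8C_0R^{-\alpha}.
\end{equation}

\medskip
2. \emph{If $\nu_j\neq\nu$ are irrational, $\nu_j\to\nu$ and
$\mu(\nu_j)\to a$, then $\bar m_R\leq a\leq\bar M_R$.} We prove the upper
bound, the lower one being its mirror image. Set
$$
\e_j=|\nu-\nu_j|,\qquad \eta_j=(\nu-\nu_j)/\e_j,\qquad R_j=R/\e_j.
$$
By Theorem~\ref{planar}(i), $v^{\nu_j}_{0,R_j}\geq R_j\mu(\nu_j)-1$ at some
point of its Neumann boundary. Use \eqref{translate} to move this point to
$z_j\in[0,1)^n$, and put $t_j=z_j\cdot\nu_j$. Along a subsequence $t_j\to t$
and $\eta_j\to\eta$. Here $|\eta|=1$, and $\eta\perp\nu$ because
$\eta_j\cdot\nu=\e_j/2$. Define
$$
u_j(x)=\e_j\,v^{\nu_j}_{t_j,R_j}(x/\e_j)\quad\hbox{ for }
-R\leq x\cdot\nu_j-\e_jt_j\leq0.
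$$
These strips converge to the strip in \eqref{second}, and
$u_j(\e_jz_j)\geq R\mu(\nu_j)-\e_j$. Hence $\bar u=\ulim u_j$ satisfies
$\bar u(0)\geq Ra$. By \eqref{sandwich}, $\bar u$ is bounded and vanishes on
$\Gamma_{-R}$. By Theorem~\ref{evans}, $\bar F(D^2\bar u)\leq0$.

On the Neumann boundary $\{x\cdot\nu_j=\e_jt_j\}$ of $u_j$ we have the identity
$$
\frac{x\cdot\nu}{\e_j}=t_j+x\cdot\eta_j .
$$
Proposition~\ref{blowup} therefore gives
$\partial_\nu\bar u\leq\mu(\nu,t+x\cdot\eta)$ on $\Gamma_0$. By comparison,
$\bar u\leq V_\eta(\cdot+t\eta)$, and so $Ra\leq\bar u(0)\leq R\bar M_R$.

\medskip
3. Since $R$ is arbitrary, step 2 and \eqref{gap} show that $\mu(\nu')$ has a
limit $\bar\mu(\nu)$ as $\nu'\to\nu$ through irrational directions
$\nu'\neq\nu$. If $\nu$ is irrational, then $V_\eta=\mu(\nu)(x\cdot\nu+R)$, and
so $\bar\mu(\nu)=\mu(\nu)$. Thus $\mu$ is defined on a dense subset of $\Sph$,
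is continuous there, and has a limit at every point of $\Sph$. These limits
form a continuous extension. \hfill$\Box$

\section{In general domains}

In view of Remarks~\ref{flat} and Theorem~\ref{continuity}, the next statement
completes the proof of Theorem~\ref{main}(b).

\begin{theorem}\label{general}
Assume \eqref{countable} and \eqref{invariant}. Then $(\bar P)$ has a unique
solution $u$, and the solutions of $(P_\e)$ converge to $u$ uniformly in
$\overline\Omega$.
\end{theorem}

Proposition~\ref{blowup} identifies the limiting boundary condition outside
$Z$, and gives only a bound on $Z$. The following lemma shows that this is
enough.

\begin{lemma}\label{removal}
Let $u$ be bounded and upper semicontinuous on $\overline{\Omega\setminus K}$,
with $\PP(D^2u)\geq0$ in $\Omega\setminus K$. Let $f\in C(\partial\Omega)$,
$A\in\R$ and $Z=\{a_1,a_2,\dots\}\subset\partial\Omega$. If
$\partial_\nu u\leq A$ on $\partial\Omega$ and $\partial_\nu u\leq f$ on
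$\partial\Omega\setminus Z$, then $\partial_\nu u\leq f$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Suppose that $\phi$ touches $u$ from above at $x_0\in\partial\Omega$ and that
$\partial_\nu\phi(x_0)>f(x_0)$.

\medskip
1. \emph{The graph of $u$ has a conical tip.} Take $\psi$ and $B$ from
Lemma~\ref{contact}(a), with $\delta$ and $B$ so small that $B\cap K=\emptyset$
and $\partial_\nu\psi>f$ on $B\cap\partial\Omega$. The function
$$
c(x)=\sigma\sum_i2^{-i}|x-a_i|
$$
is convex, with Lipschitz constant at most $\sigma$. Fix $\sigma>0$ so small
that $\partial_\nu\psi>f+\sigma$ on $B\cap\partial\Omega$, and that $u-\psi+c$
attains its maximum over $B\cap\overline\Omega$ at a point
$\hat x\notin\partial B$.

Let $p$ be a subgradient of $c$ at $\hat x$. Then $|p|\leq\sigma$, and
$\psi-p\cdot x$ touches $u$ from above at $\hat x$. Since $\PP(D^2\psi)<0$, the
point $\hat x$ is not in $\Omega$. Since $\partial_\nu\psi-\sigma>f$, it is not
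in $\partial\Omega\setminus Z$. So $\hat x=a_i$ for some $i$, and we take this
point as the origin.

The function $c-\sigma2^{-i}|x|$ is still convex, so it has a supporting plane
at $0$. Expanding $\psi$ to first order, we obtain $q\in\R^n$ and a small
$\rho>0$ such that, with $\gamma=\sigma2^{-i-1}$,
\begin{equation}\label{cone}
u(x)\leq u(0)+q\cdot x-\gamma|x|\quad\hbox{ for }x\in\overline\Omega,\ |x|\leq\rho.
\end{equation}

\medskip
2. \emph{A conical tip contradicts $\partial_\nu u\leq A$.} Let $d$ be the
distance to $\partial\Omega$. For small $\rho$ it is $C^2$ on the closure of
$U=\Omega\cap\{|x|<\rho\}$, and $0\leq d\leq|x|$. Consider the continuous
function on $\overline U$ given by
$$
b(x)=u(0)+q\cdot x-\gamma|x|+\kappa\,d(x)\log\frac{|x|}{\rho}.
$$
We have $\PP(D^2(-|x|))=-(n-1)\lambda/|x|$, while
$$
D^2\Big(d\log\frac{|x|}{\rho}\Big)=\log\frac{|x|}{\rho}\,D^2d
+\frac{Dd\otimes x+x\otimes Dd}{|x|^2}+d\,D^2\log|x|
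$$
has norm at most $C/|x|$. Hence $\PP(D^2b)<0$ in $U$ if $\kappa>0$ is small,
and $u-b$ has no maximum point in $U$. The logarithmic term vanishes on
$\partial U$, so $u\leq b$ there by \eqref{cone}. Therefore $u\leq b$ in
$\overline U$.

Since $\log|x|\to-\infty$ at the origin, it follows that $q\cdot x-Nd(x)$
touches $u$ from above at $0$ for every $N$. This gives $q\cdot\nu+N\leq A$ for
every $N$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $\e_j\to0$ and $u_j=u^{\e_j}$.

\medskip
1. \emph{Uniform bounds.} By comparison, $u_j\geq1$. Put $A_j=\max u_j-1$, and
choose $\rho>1$ with $\{|x|\leq\rho\}\subset\Omega$. For large $N$ we have
$\PP(D^2(-|x|^{-N}))<0$, and hence
\begin{equation}\label{nearK}
0\leq u_j-1\leq A_j\,\frac{1-|x|^{-N}}{1-\rho^{-N}}\quad\hbox{ for }1\leq|x|\leq\rho.
\end{equation}
Suppose that $A_j\to\infty$ along a subsequence, and let
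$w=\ulim(u_j-1)/A_j$ along it. Then $\max w=1$, and $w=0$ on $\partial K$ by
\eqref{nearK}. Moreover $\PP(D^2w)\geq0$, and $\partial_\nu w\leq0$ by
Lemma~\ref{contact}(b). This contradicts Theorem~\ref{comp} for the operator
$-\PP$. So $A_j$ is bounded.

\medskip
2. \emph{Passage to the limit.} Let $\bar u=\ulim u_j$ and
$\underline u=\llim u_j$. By \eqref{nearK}, both equal $1$ on $K$. By
Theorem~\ref{evans}, $\bar F(D^2\bar u)\leq0$ in $\Omega\setminus K$.
Proposition~\ref{blowup} with $D_j=\Omega$, together with Theorem~\ref{planar},
gives
$$
\partial_\nu\bar u\leq2\ \hbox{ on }\partial\Omega,\qquad
\partial_\nu\bar u\leq\mu(\nu_x)=\bar\mu(\nu_x)\ \hbox{ on }\partial\Omega\setminus Z.
$$
The function $x\mapsto\bar\mu(\nu_x)$ is continuous by
Theorem~\ref{continuity}. Hence Lemma~\ref{removal} shows that $\bar u$ is a
subsolution of $(\bar P)$. In the same way $\underline u$ is a supersolution.

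Theorem~\ref{comp} now gives $\bar u\leq\underline u$. So the two limits
coincide, and $u_j$ converges uniformly in $\overline\Omega$ to a solution of
$(\bar P)$. By Theorem~\ref{comp} this solution is unique, and in particular it
does not depend on the sequence $\e_j$.
\end{proof}

\end{document}
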